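\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mmod}[1]{\,\,(\text{mod}\,\,#1)}
\def\d{{\,{\rm d}}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\cE{{\mathcal E}}\def\cH{{\mathcal H}}\def\cI{{\mathcal I}}
\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}
\def\fB{{\mathfrak B}}\def\fM{{\mathfrak M}}\def\fN{{\mathfrak N}}
\def\fS{{\mathfrak S}}\def\fm{{\mathfrak m}}\def\fk{{\mathfrak k}}
\def\meas{{\rm meas}}
\def\ep{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\title[Binary Diophantine inequalities in primes]{Exceptional sets for binary Diophantine inequalities in primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1$ and $\lambda_2$ be non-zero real numbers, not both negative, whose ratio is irrational. We show that every real number in $[0,X]$, outside a set of measure $O(X^{1/6})$, lies within any prescribed distance of a number $\lambda_1p_1+\lambda_2p_2$ with $p_1$ and $p_2$ prime. No Diophantine condition is imposed on $\lambda_1/\lambda_2$. The proof uses the recently established zero-free half-plane for Dirichlet $L$-functions.
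\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}
Inequalities in two prime variables lie just beyond the reach of the Davenport-Heilbronn method. Let $\lambda_1$ and $\lambda_2$ be non-zero real numbers, not both negative, with $\lambda_1/\lambda_2$ irrational, and let $\tau>0$. By analogy with Goldbach's conjecture, one expects the inequality
\begin{equation}\label{1.1}
|\lambda_1p_1+\lambda_2p_2-\xi|<\tau
\end{equation}
to be soluble in primes for every large real number $\xi$. Parsell and Wooley \cite[Theorem 1.9]{PW} proved that the exceptional $\xi\in[0,X]$ form a set of measure $o(X)$. They remarked that a quantitative bound seemed to be out of reach, although one was known for algebraic $\lambda_1/\lambda_2$. In this paper we save a power of $X$ for every irrational ratio, and the saving is much larger than that previously available in the algebraic case.

Let $\cE(X)$ be the set of $\xi\in[0,X]$ for which (\ref{1.1}) has no solution in primes. This set is closed, and we write $E(X)$ for its measure. Our main conclusion is established in \S\ref{sect:6}. Throughout, implicit constants may depend on $\lambda_1$, $\lambda_2$ and $\tau$, and a statement involving $\ep$ is asserted for each $\ep>0$.

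\begin{theorem}\label{theorem1.1}
Whenever $\lambda_1/\lambda_2$ is irrational, one has $E(X)\ll X^{1/6}$.
\end{theorem}

Earlier work was mostly phrased in terms of well-spaced sequences of numbers $\xi$. If $\xi$ is exceptional for $\tau$, then every point within $\tau/2$ of $\xi$ is exceptional for $\tau/2$. Theorem \ref{theorem1.1} therefore shows that a well-spaced subset of $\cE(X)$ has $O(X^{1/6})$ elements. For algebraic $\lambda_1/\lambda_2$, Br\"udern, Cook and Perelli \cite{BCP} obtained the bound $O(X^{2/3+\ep})$, and $O(X^{1/2+\ep})$ on the generalised Riemann hypothesis. Cai \cite{Cai} reduced the unconditional exponent to $\frac35+\ep$. These authors also allow $\tau$ to decay like a small power of $X$, which we do not. For general ratios, see Parsell \cite{Par}. On taking $\tau=\frac12$ and $\xi=n+\frac12$, we obtain the following special case.

\begin{theorem}\label{theorem1.2}
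Let $\lambda$ be a positive irrational number. Then all but $O(X^{1/6})$ of the natural numbers $n\le X$ have the form $p_1+\lfloor\lambda p_2\rfloor$.
\end{theorem}

We turn next to the asymptotic formula. When $\lambda_1$ and $\lambda_2$ are positive, let $\cN(\xi)$ be the number of solutions of (\ref{1.1}) in primes. Br\"udern, Kawada and Wooley \cite{BKW} bounded the measure of the set on which the expected formula fails by $O(X^{2/3+\ep})$, for algebraic ratios. In \S\ref{sect:7} we halve this exponent.

\begin{theorem}\label{theorem1.3}
Suppose that $\lambda_1,\lambda_2>0$, and that $\lambda_1/\lambda_2$ is irrational and not a Liouville number. Then for each fixed $\kappa>0$, the set of $\xi\in[2,X]$ for which
$$\Bigl|\cN(\xi)-\frac{2\tau\xi}{\lambda_1\lambda_2(\log\xi)^2}\Bigr|>\frac{\kappa\xi}{(\log\xi)^2}$$
has measure $O_\kappa(X^{1/3+\ep})$.
\end{theorem}

The model for such results is the theorem of Montgomery and Vaughan \cite{MV} on the exceptional set in Goldbach's problem. There, Pintz and Alth\"ofer \cite{PA} have recently obtained the exponent $\frac7{12}+\ep$, and Li and Liu \cite{LL} a bound of square-root size. The latter work uses a zero-free half-plane for Dirichlet $L$-functions, and so do we. We quote this from the preprint \cite{OAI} in \S\ref{sect:2}. Any fixed half-plane would serve, and everything else that we quote is classical. Our methods do not approach the conjectured bound $E(X)\ll1$.

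As in \cite{PW}, and in Wooley's work on slim exceptional sets \cite{Woo}, we introduce an exponential sum $K(\alpha)$ over a set of $Z$ exceptions. If the sum over primes is then estimated pointwise, even the generalised Riemann hypothesis leads only to the exponent $\frac12$. We show instead that its mean square cannot concentrate on the minor arc points at which $K(\alpha)$ is large. Consider a bilinear sum in which one variable is a prime $p\asymp M$, with $M$ smaller than $Z$. Many pairs of exceptions are congruent modulo $p$. We use this to transfer any such concentration to a set of the shape $\{\alpha:\|d\alpha\|\le\Theta/M\}$, where $\Theta$ is a power of $\log X$. The exceptions have then disappeared from the problem, and characters modulo $d$ complete the estimate. This is the content of \S\ref{sect:3}. In \S\ref{sect:4} we deduce a general theorem, valid when $p_2$ is replaced by an arbitrary sequence. The arithmetic of $\lambda_1/\lambda_2$ enters only in \S\ref{sect:5}.

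Several of the ideas are borrowed. The comparison of dilates by small primes goes back to Daboussi and K\'atai \cite{Kat}. We extract such primes with Ramar\'e's identity, as do Matom\"aki and Radziwi\l\l\ \cite{MR}, and our passage from exponential sums to Dirichlet polynomials follows \cite{MRT}. The model for the primes is Heath-Brown's \cite{HB}, and the use of a minorant follows Harman \cite{Har}. Ford and Maynard \cite{FM} study in general what can be deduced from bilinear information of the kind available to us.

\section{The apparatus of the proof}\label{sect:2}
The letter $p$ always denotes a prime. We write $e(x)=e^{2\pi ix}$, and we use $c_q(n)$ for Ramanujan's sum and $\sigma_0(n)$ for the number of divisors of $|n|$. The number $X$ is large, and $L=\log X$.

The main theorem of \cite{OAI} asserts that \emph{no Dirichlet $L$-function has a zero with real part exceeding $\frac78$}. We use it only through the following standard consequence. Put $\delta_\chi=1$ when $\chi$ is principal, and $\delta_\chi=0$ otherwise.

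\begin{lemma}\label{lemma2.1}
When $\chi$ is a character modulo $r$, $t\in\R$ and $x\ge2$, one has
$$\sum_{p\le x}(\log p)\chi(p)p^{it}=\delta_\chi\frac{x^{1+it}}{1+it}+O\bigl(x^{9/10}\log(r(|t|+2))\bigr).$$
\end{lemma}

\begin{proof}
For ${\rm Re}\,s\ge\frac{22}{25}$, the partial fraction expansion in \cite[Chapter 16]{Dav} gives
$$\frac{L'}{L}(s,\chi)+\frac{\delta_\chi}{s-1}\ll\log\bigl(r(|{\rm Im}\,s|+2)\bigr).$$
Apply Perron's formula to $-(L'/L)(s-it,\chi)$, truncated at a height in $[x,x+2]$ that differs from $|t|$ by at least $1$, and move the contour to ${\rm Re}\,s=\frac{22}{25}$. If the point $1+it$ is not crossed, then the stated main term is $O(1)$. Higher prime powers contribute $O(x^{1/2})$.
\end{proof}

In particular, whenever $(c,r)=1$, one has
\begin{equation}\label{2.1}
\sum_{\substack{p\le x\\ p\equiv c\mmod r}}\log p=\frac{x}{\varphi(r)}+O(x^{9/10}\log 2r).
\end{equation}

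Fix real numbers $\nu$, $\eta$ and $B$ with $0<\nu<\frac12$, $0<\eta\le\nu/100$ and $B\ge1$. Implicit constants may depend on these. Put
$$z=X^\nu,\quad Q=X^\eta,\quad \Delta=L^{B+1}\quad\text{and}\quad\Theta=\Delta^{30}.$$
We work in $\R/\Z$. Let $\fM$ be the union of the arcs $|\alpha-a/q|\le Q/X$ with $1\le q\le Q$ and $(a,q)=1$, and let $\fm$ be its complement.

Until the end of \S\ref{sect:4}, let $\cH$ be a set of $Z$ integers lying in an interval of length $X$, where
\begin{equation}\label{2.2}
Z\ge zQ^4.
\end{equation}
Given complex numbers $s_h$ of modulus $1$, we define
$$K(\alpha)=Z^{-1}\sum_{h\in\cH}s_he(-\alpha h)\quad\text{and}\quad \fk=\{\alpha\in\fm:|K(\alpha)|\ge\Delta^{-1}\}.$$
All of our estimates are uniform in $\cH$ and the $s_h$. We first treat linear sums, by an argument in the spirit of Br\"udern's pruning lemma \cite[Lemma 2]{Bru}.

\begin{lemma}\label{lemma2.2}
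Let $D=(Xz)^{1/2}Q$. Suppose that $a_m\ll X^\ep$, and that the function $v$ has supremum norm and total variation $O(1)$ on $[1,X]$. Then
$$\int_\fk\Bigl|\sum_{m\le D}a_m\sum_{k\le X/m}v(mk)e(\alpha mk)\Bigr|^2\d\alpha\ll X^{1+\ep}Q^{-1}.$$
\end{lemma}

\begin{proof}
Let $\fN(R)$ be the set of $\alpha$ for which $\|q\alpha\|\le R/X$ for some natural number $q\le R$. Then $\fN(Q)\subseteq\fM$ and $\fN(X^{1/2})=\R/\Z$. Hence each $\alpha\in\fm$ lies in $\fN(2R)\setminus\fN(R)$ for some $R=2^iQ\le X^{1/2}$. For such $\alpha$, Dirichlet's theorem supplies coprime $a$ and $q$ with $R<q\le X/R$ and $|\alpha-a/q|\le q^{-2}$. By partial summation and \cite[Lemma 2.2]{Vau}, the double sum is
$$\ll X^\ep\sum_{m\le D}\min\{X/m,\|m\alpha\|^{-1}\}\ll X^{2\ep}(X/q+D+q)\ll X^{2\ep}(X/R+D).$$

Parseval's identity gives $\meas(\fk)\le\Delta^2/Z$. Also, for every $\beta$ one has
$$\sum_{a=1}^q|K(a/q+\beta)|^2\le qZ^{-2}\,{\rm card}\{(h,h')\in\cH^2:q\mid h-h'\}.$$
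We integrate over $|\beta|\le2R/(qX)$ and sum over $q\le2R$. On separating the terms with $h=h'$ and applying a divisor estimate to the others, we find that
$$\meas(\fk\cap\fN(2R))\ll\Delta^2RX^{-1}(R/Z+X^\ep).$$
The integral is therefore $\ll X^\ep(X/Z+X/Q+D^2/Z)$, and the lemma follows from (\ref{2.2}).
\end{proof}

The next lemma converts exponential sums into Dirichlet polynomials.

\begin{lemma}\label{lemma2.3}
Let $(a_n)$ be supported on $(Y,4Y]$, and write
$$C(\beta)=\sum_na_ne(\beta n)\quad\text{and}\quad D(t)=\sum_na_nn^{it}.$$
When $\delta>0$ and $T=1+\delta Y$, one has
\begin{equation}\label{2.3}
\int_{|\beta|\le\delta}|C(\beta)|^2\d\beta\ll Y^{-1}\int_\R\frac{|D(t)|^2}{1+(t/T)^2}\d t.
\end{equation}
Moreover, when $R\ge1$ and $j$ is a fixed natural number, one has
\begin{equation}\label{2.4}
\int_{R/Y\le|\beta|\le\delta}|C(\beta)|^2\d\beta\ll_j Y^{-1}\int_{|t|\ge R}\frac{|D(t)|^2}{1+(t/T)^2}\d t+\frac{1}{YR^{j}}\Bigl(\sum_n|a_n|\Bigr)^2.
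\end{equation}
\end{lemma}

\begin{proof}
In either case, let $\fB$ be the range of $\beta$ and $I$ the integral on the left. Put
$$F(x)=\int_\fB\overline{C(\beta)}e(\beta x)\d\beta.$$
Then $I=\sum a_nF(n)$, $\|F\|_2^2=I$ and $\|F'\|_2^2\le4\pi^2\delta^2I$. Fix a smooth function $V$, supported in $[\frac12,8]$ and equal to $1$ on $[1,4]$. Write $G(y)=V(e^y)F(Ye^y)$ and $\widehat G(t)=\int G(y)e^{-ity}\d y$. By Fourier inversion and Plancherel's theorem,
$$I\le\int_\R|\widehat G(t)D(t)|\d t\quad\text{and}\quad\int_\R|\widehat G(t)|^2(1+(t/T)^2)\d t\ll I/Y.$$
Schwarz's inequality now yields (\ref{2.3}).

Next, observe that
$$\widehat G(t)=\int_\fB\overline{C(\beta)}\int V(x)x^{-1}e^{i(2\pi\beta Yx-t\log x)}\d x\d\beta.$$
When $|t|\le R\le|\beta|Y$, the derivative of the phase has modulus at least $4|\beta|Y$, and its higher derivatives are $O(|\beta|Y)$. Integration by parts bounds the inner integral by $O_j((|\beta|Y)^{-j-2})$. In the situation of (\ref{2.4}), the range $|t|\le R$ thus contributes $O_j(Y^{-1}R^{-j}(\sum|a_n|)^2)$ to $I$. The remaining range is treated by Schwarz's inequality as before.
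\end{proof}

\section{Bilinear sums with a short prime variable}\label{sect:3}
Throughout this section we suppose that
$$\Theta^{10}\le M\le z,\quad M<M'\le2M\quad\text{and}\quad X\Delta^{-2}\le MN\le X.$$
Let $(b_k)$ be supported on $(N,2N]$, with $b_k\ll1$, and put
\begin{equation}\label{3.1}
S(\alpha)=\sum_{M<p\le M'}\sum_kb_ke(\alpha pk).
\end{equation}
Our aim is to bound the mean square of $S(\alpha)$ over $\fk$. We begin with the mean values
$$J(d)=\int_{\{\alpha\in\fm\,:\,\|d\alpha\|\le\Theta/M\}}|S(\alpha)|^2\d\alpha,$$
which do not involve $\cH$.

\begin{lemma}\label{lemma3.1}
When $1\le d\le X/M$, one has $J(d)\ll XL^3\Theta^{-1}$.
\end{lemma}

\begin{proof}
There are $O(L)$ primes dividing $d$. Their contribution to (\ref{3.1}) has mean square $O(L^2N)$, which is acceptable, and so we discard them. Let $f(n)$ be the coefficient of $e(\alpha n)$ in the remaining sum. With $Y=MN$, the function $f$ is supported on $(Y,4Y]$ and is $O(L)$. Put $\delta=\Theta/(dM)$. The points to be considered have the form $a/d+\beta$, with $1\le a\le d$ and $|\beta|\le\delta$.

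When $gr=d$ and $\chi$ is a character modulo $r$, write
$$S_{g,\chi}(\beta)=\sum_lf(gl)\chi(l)e(\beta gl).$$
On sorting $n$ according to the value of $(n,d)$, we obtain
$$\sum_nf(n)e((a/d+\beta)n)=\sum_{gr=d}\frac1{\varphi(r)}\sum_{\chi\mmod r}S_{g,\chi}(\beta)\sum_{c=1}^r\overline\chi(c)e(ac/r).$$
Let $U_a(\beta)$ be the contribution of the principal characters, and $V_a(\beta)$ that of the others. By orthogonality,
\begin{equation}\label{3.2}
\sum_{a=1}^d|V_a(\beta)|^2=\sum_{gr=d}\frac{d}{\varphi(r)}\sum_{\chi\ne\chi_0}|S_{g,\chi}(\beta)|^2,
\end{equation}
and the same identity holds for $U_a(\beta)$ with $\chi=\chi_0$ in the inner sum.

Write $q=d/(a,d)$. The coefficient of $f(n)e(\beta n)$ in $U_a(\beta)$ is the mean of $e(anc/d)$ over the reduced residues $c$ modulo $d$. Hence
$$U_a(\beta)=\varphi(q)^{-1}\sum_nf(n)c_q(n)e(\beta n).$$
Put $H=(2\delta)^{-1}$, so that $H\ge q$. Since $|c_q(n)|\le(q,n)$, the sum of $|c_q(n)|$ over an interval of length $H$ is $O(H\sigma_0(q))$, and its sum over $1\le n\le4Y$ is $O(Y\sigma_0(q))$. Gallagher's lemma \cite[Lemma 1.9]{Mon} therefore gives
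$$\int_{-\delta}^\delta|U_a(\beta)|^2\d\beta\ll\frac{1}{H^2\varphi(q)^2}\int_\R\Bigl(\sum_{x<n\le x+H}|f(n)c_q(n)|\Bigr)^2\d x\ll X^{1+\ep}q^{-2}.$$
Each divisor $q$ of $d$ arises from $\varphi(q)$ values of $a$. Thus the functions $U_a$ with $q>Q$ contribute $O(X^{1+\ep}Q^{-1})$ to $J(d)$.

If $q\le Q$ and $a/d+\beta\in\fm$, then $|\beta|>R/Y$, where $R=QY/X\ge Q^{1/2}$. We use (\ref{3.2}) and its analogue, applying (\ref{2.3}) to the non-principal characters and (\ref{2.4}) to the principal ones. When $j$ is large in terms of $\eta$, the last term of (\ref{2.4}) contributes $O(1)$ in total. Since the primes dividing $d$ have been removed, the Dirichlet polynomial attached to $S_{g,\chi}$ factors as $g^{it}A(\chi,t)B_g(\chi,t)$, where
$$A(\chi,t)=\sum_{\substack{M<p\le M'\\ p\nmid d}}\chi(p)p^{it}\quad\text{and}\quad B_g(\chi,t)=\sum_kb_{gk}\chi(k)k^{it}.$$
In every case that occurs, either $\chi\ne\chi_0$ or $|t|\ge R$. By Lemma \ref{lemma2.1} and partial summation, one then has
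$$A(\chi,t)\ll MQ^{-1/2}+M^{9/10}\log(X+|t|)\ll M\Theta^{-1}\log(X+|t|).$$

The hybrid mean value theorem \cite[Theorem 6.4]{Mon} shows that for $T'\ge1$,
$$\sum_{\chi\mmod r}\int_{-T'}^{T'}|B_g(\chi,t)|^2\d t\ll(rT'+N/g)\sum_{(k,d)=g}|b_k|^2.$$
We apply this with $T'=2^iT$ $(i\ge0)$, where $T=1+\delta Y$, and note that $d/\varphi(r)\ll gL$. It follows that the remaining contribution to $J(d)$ is
$$\ll\frac{L^3M^2}{\Theta^2Y}(dT+N)\sum_{g\mid d}\ \sum_{(k,d)=g}|b_k|^2\ll L^3M\Theta^{-2}(dT+N).$$
Since $dT=d+\Theta N\le2\Theta X/M$, this is $O(XL^3\Theta^{-1})$, as required.
\end{proof}

We now reduce the mean value over $\fk$ to those just considered.

\begin{lemma}\label{lemma3.2}
One has
$$\int_\fk|S(\alpha)|^2\d\alpha\ll X\Delta L^2\Theta^{-1/2}.$$
\end{lemma}

\begin{proof}
Denote the integral by $I$. Put $\Phi(\alpha)=|S(\alpha)|$ when $\alpha\in\fk$, and $\Phi(\alpha)=0$ otherwise. In what follows $p$ runs over $(M,M']$. Define
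$$\Psi(\beta)=\sum_p\frac1p\sum_{j=1}^p\Phi\Bigl(\frac{\beta+j}p\Bigr)\quad\text{and}\quad\Gamma(\beta)=\sum_p\frac1p\sum_{j=1}^p\Bigl|K\Bigl(\frac{\beta+j}p\Bigr)\Bigr|^2.$$
The triangle inequality and the substitution $\beta=p\alpha$ give
$$I\le\sum_p\int_0^1\Bigl|\sum_kb_ke(\alpha pk)\Bigr|\Phi(\alpha)\d\alpha=\int_0^1\Bigl|\sum_kb_ke(\beta k)\Bigr|\Psi(\beta)\d\beta.$$
One has $\Phi\le\Delta|K|\Phi$, and so Cauchy's inequality yields
$$\Psi(\beta)^2\le\Delta^2\Gamma(\beta)\sum_p\frac1p\sum_{j=1}^p\Phi\Bigl(\frac{\beta+j}p\Bigr)^2.$$
On applying Schwarz's inequality and reversing the substitution, we deduce that
\begin{equation}\label{3.3}
I^2\ll N\int_0^1\Psi(\beta)^2\d\beta\le N\Delta^2\int_0^1\Phi(\alpha)^2\sum_p\Gamma(p\alpha)\d\alpha.
\end{equation}

By orthogonality,
$$\Gamma(\beta)=Z^{-2}\sum_p\sum_{\substack{h,h'\in\cH\\ p\mid h'-h}}s_h\overline{s}_{h'}e\bigl(\beta(h'-h)/p\bigr)=\sum_{|d|\le X/M}\Gamma_de(d\beta),$$
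say. Here $\Gamma_0\le2M/Z\ll\Theta^{-1}$, by (\ref{2.2}). A non-zero difference $h'-h$ has $O(L)$ prime divisors, and thus $\sum_{d\ne0}|\Gamma_d|\ll L$. Since $\Gamma$ is non-negative, we may extend the sum over $p$ in (\ref{3.3}) to all natural numbers up to $2M$. In this way we find that
$$\sum_p\Gamma(p\alpha)\ll M\Theta^{-1}+\sum_{d\ne0}|\Gamma_d|\min\{M,\|d\alpha\|^{-1}\}.$$
The minimum is at most $M/\Theta$ unless $\|d\alpha\|\le\Theta/M$. Hence (\ref{3.3}) gives
$$I^2\ll X\Delta^2L\Bigl(\Theta^{-1}I+\max_{1\le d\le X/M}J(d)\Bigr).$$
Lemma \ref{lemma3.1} now shows that $I\ll X\Delta^2L\Theta^{-1}+X\Delta L^2\Theta^{-1/2}$, and the second term dominates.
\end{proof}

\section{Exceptional sets for sifted sequences}\label{sect:4}
Write $\psi(n)=1$ when $n$ has no prime factor smaller than $z$, and $\psi(n)=0$ otherwise. Let $\gamma_l$ be real numbers with $|\gamma_l|\le1$, supported on the integers $l\le(Xz)^{1/2}$ with $\psi(l)=1$. For $1\le n\le X$, put
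\begin{equation}\label{4.1}
w(n)=\sum_{l\mid n}\gamma_l\quad\text{and}\quad\rho(n)=\psi(n)w(n).
\end{equation}
An integer up to $X$ has at most $1/\nu$ prime factors as large as $z$. Hence $w(n)\ll1$ and $\sum|\gamma_l|/l\ll1$.

Let $\omega$ be Buchstab's function (see \S\ref{sect:8}), taken to be $0$ on $(-\infty,1)$. Define
\begin{equation}\label{4.2}
v(x)=\frac1{\log z}\sum_l\frac{\gamma_l}{l}\,\omega\Bigl(\frac{\log(x/l)}{\log z}\Bigr)\quad(1\le x\le X),
\end{equation}
and put $v(x)=0$ for other real $x$. The supremum norm and total variation of $v$ are $O(L^{-1})$. Our model for $\rho$ is
$$\rho^*(n)=v(n)\Lambda_Q(n),\quad\text{where}\quad\Lambda_Q(n)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}c_q(n).$$
Both $\rho$ and $\rho^*$ are taken to vanish outside $[1,X]$.

\begin{theorem}\label{theorem4.1}
Let $u:\Z\to\C$ have finite support. Then any interval of length $X$ contains $O(X^{\nu+4\eta})$ integers $h$ for which
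\begin{equation}\label{4.3}
\Bigl|\sum_n(\rho(n)-\rho^*(n))u(h-n)\Bigr|>X^{1/2}\|u\|_2L^{-B}.
\end{equation}
The implicit constant depends only on $\nu$, $\eta$ and $B$.
\end{theorem}

The proof rests on two estimates for the exponential sum
$$F(\alpha)=\sum_n(\rho(n)-\rho^*(n))e(\alpha n).$$

\begin{lemma}\label{lemma4.2}
One has $\int_\fM|F(\alpha)|^2\d\alpha\ll XQ^{-1}$.
\end{lemma}

\begin{proof}
Let $q\le Q$, $(c,q)=1$ and $1\le x\le X$. We claim that
\begin{equation}\label{4.4}
\sum_{\substack{k\le x\\ k\equiv c\mmod q}}\psi(k)=\frac1{\varphi(q)\log z}\int_1^x\omega\Bigl(\frac{\log t}{\log z}\Bigr)\d t+O(1+xz^{-1/11}).
\end{equation}
With an error $O(1+x/z)$, the left hand side counts ordered products $p_1\cdots p_j$ of primes $p_i\ge z$, with $1\le j\le1/\nu$, each with weight $1/j!$. We use (\ref{2.1}) to replace the sums over the $p_i$ in turn by integrals against ${\rm d}t/\log t$. The first replacement removes the congruence and introduces the factor $1/\varphi(q)$. When the other variables have product $m\le x/z$, the error in a replacement is $O((x/m)^{9/10}L)$, which is $O(xm^{-1}z^{-1/11})$. The sum or integral of $m^{-1}$ is bounded. The resulting main term is that in (\ref{4.4}), by (\ref{8.1}).

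Now $\rho(n)=\sum_{lk=n}\gamma_l\psi(k)$, and $\rho$ is supported on integers coprime to $q$. It follows from (\ref{4.4}) that whenever $(a,q)=1$, one has
$$\sum_{n\le x}\rho(n)e(an/q)=\frac{\mu(q)}{\varphi(q)}\int_1^xv(t)\d t+O(QXz^{-1/11}).$$
Distinct fractions with denominators at most $Q$ are $Q^{-2}$-spaced, and so
$$\sum_{1\le n\le x}\Lambda_Q(n)e(an/q)=\frac{\mu(q)}{\varphi(q)}x+O(Q^3).$$
By partial summation, the formula for $\rho$ therefore holds for $\rho^*$ as well. A second partial summation gives $F(\alpha)\ll Q^2Xz^{-1/11}$ on $\fM$. Since $\meas(\fM)\ll Q^3/X$ and $z\ge Q^{100}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemma4.3}
One has $\int_\fk|F(\alpha)|^2\d\alpha\ll X\Delta^{-2}$.
\end{lemma}

\begin{proof}
Call a sequence \emph{negligible} if its exponential sum has mean square $O(X\Delta^{-2})$ over $\fk$. A bounded sequence supported on $O(X\Delta^{-2})$ integers is negligible, by Parseval's identity. The formula $c_q(n)=\sum_{m\mid(q,n)}m\mu(q/m)$ shows that $\Lambda_Q(n)=\sum_{m\mid n}a_m$, where $a_m\ll L^2$ and $a_m=0$ for $m>Q$. Thus $\rho^*$ is negligible, by Lemma \ref{lemma2.2}.

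It remains to treat $\rho$. Put $y=\Theta^{10}$, and let $\Pi$ be the product of the primes up to $y$. Let $\psi_0$ be the indicator function of the integers coprime to $\Pi$. Let $\cP$ be the set of primes in $(y,z)$, and let $j(n)$ be the number of primes of $\cP$ dividing $n$. Write
$$b_k=\psi_0(k)w(k)/(j(k)+1).$$
When $n=pk$ with $p\in\cP$, one has $\psi_0(n)w(n)=\psi_0(k)w(k)$ and $j(k)+1\ge j(n)$, with equality in the latter if $p\nmid k$. It follows that
\begin{equation}\label{4.5}
\sum_{\substack{pk=n\\ p\in\cP}}|b_k|\ll1.
\end{equation}
Furthermore, unless $n$ is divisible by the square of a prime of $\cP$, one has
\begin{equation}\label{4.6}
\rho(n)=\psi_0(n)w(n)-\sum_{\substack{pk=n\\ p\in\cP}}b_k.
\end{equation}
There are $O(X/y)$ excluded integers $n\le X$. It therefore suffices to show that both sequences on the right of (\ref{4.6}), restricted to $n\le X$, are negligible.

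The first of them agrees with
\begin{equation}\label{4.7}
\sum_{\substack{d\mid\Pi\\ d\le Q}}\ \sum_{l:\,dl\mid n}\mu(d)\gamma_l
\end{equation}
unless $(n,\Pi)>Q$, in which case the two differ by $O(X^\ep)$. Define $\sigma$ by $y^\sigma=L^{1/2}$, so that $\sigma$ is a positive constant. The number of $n\le X$ with $(n,\Pi)>Q$ is at most
$$X\sum_{\substack{d\mid\Pi\\ d>Q}}d^{-1}\le XQ^{-\sigma}\exp\Bigl(L^{1/2}\sum_{p\le y}p^{-1}\Bigr)\ll X^{1+\ep}Q^{-\sigma}.$$
The difference is thus negligible, and so is (\ref{4.7}), by Lemma \ref{lemma2.2}.

For the second sequence, divide $\cP$ among $O(\Delta^2L)$ intervals $(M,M']$ with $M'\le(1+\Delta^{-2})M$. For $p$ in such an interval, retain only those $k$ with $X/(\Delta^2M)<k\le X/M'$. The discarded terms have $n\le2X\Delta^{-2}$ or $n>X/(1+\Delta^{-2})$, so by (\ref{4.5}) their total is negligible. After a dyadic dissection of the ranges for $k$, we are left with $O(\Delta^2L^2)$ sums of the shape (\ref{3.1}). By Lemma \ref{lemma3.2} and Cauchy's inequality, their total has mean square over $\fk$ at most
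$$O\bigl(\Delta^4L^4\cdot X\Delta L^2\Theta^{-1/2}\bigr)=O(X\Delta^{-2}).$$
This completes the proof of the lemma.
\end{proof}

We can now prove Theorem \ref{theorem4.1}. Let $\cH$ be the set of integers in the given interval that satisfy (\ref{4.3}), and suppose that (\ref{2.2}) holds. The dual form of the large sieve inequality gives
$$\sum_{1\le n\le X}\Lambda_Q(n)^2\ll(X+Q^2)\sum_{q\le Q}\varphi(q)^{-1}\ll XL,$$
whence $\int_0^1|F(\alpha)|^2\d\alpha\ll X$. One has $|K|\le1$ everywhere, and $|K|<\Delta^{-1}$ on $\fm\setminus\fk$. Lemmata \ref{lemma4.2} and \ref{lemma4.3} therefore show that
$$\int_0^1|F(\alpha)K(\alpha)|^2\d\alpha\ll X\Delta^{-2}.$$
Choose $s_h$ so that its product with the sum in (\ref{4.3}) is positive. On averaging over $\cH$ and applying Schwarz's inequality, we obtain
$$X^{1/2}\|u\|_2L^{-B}<\int_0^1F(\alpha)K(\alpha)\sum_mu(m)e(\alpha m)\d\alpha\ll X^{1/2}\|u\|_2L^{-B-1}.$$
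This is impossible for large $X$. Hence $Z<zQ^4$, and the theorem follows.

\section{The main terms}\label{sect:5}
Fix an irrational number $\lambda$. We say that $X$ is \emph{resonant} when there are coprime integers $a$ and $b$, with $b\ge1$, such that
\begin{equation}\label{5.1}
b+X|b\lambda-a|\le L^{10}.
\end{equation}
If $\lambda$ is not a Liouville number, then no large $X$ is resonant. We treat the two cases separately.

\begin{lemma}\label{lemma5.1}
Let $W$ be a fixed smooth function of compact support, and let $\cI$ be a subinterval of $[1,X/|\lambda|]$. Suppose that $X$ is not resonant. Then, uniformly in $\xi\in\R$, one has
$$\sum_{p\in\cI}(\log p)\sum_n\rho^*(n)W(n+\lambda p-\xi)=\Bigl(\int_\R W(t)\d t\Bigr)\int_\cI v(\xi-\lambda t)\d t+O(XL^{-2}).$$
\end{lemma}

\begin{proof}
One has $|\Lambda_Q(n)|\le Q$, the points $\xi-\lambda p$ are well-spaced, and $v$ has total variation $O(L^{-1})$. We may therefore replace $v(n)$ by $v(\xi-\lambda p)$ with an error $O(Q)$. Write $\widehat W(\alpha)=\int W(t)e(-\alpha t)\d t$. By partial summation and (\ref{2.1}), it suffices to show that for every interval $\cI$ of the stated kind,
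\begin{equation}\label{5.2}
\sum_{p\in\cI}(\log p)\sum_{n\in\Z}\Lambda_Q(n)W(n+\lambda p-\xi)=\widehat W(0)\sum_{p\in\cI}\log p+O(X/L).
\end{equation}

Poisson summation gives
$$\sum_{n\in\Z}\Lambda_Q(n)W(n+x)=\sum_{q\le Q}\frac{\mu(q)}{\varphi(q)}\sum_{\substack{j\in\Z\\ (j,q)=1}}\widehat W(j/q)e(jx/q).$$
The term with $j=0$ and $q=1$ supplies the main term of (\ref{5.2}). Since $\widehat W(\alpha)\ll(1+|\alpha|)^{-3}$, the terms with $|j|>qQ$ contribute $O(X/Q)$. Put $P(\alpha)=\sum_{p\in\cI}(\log p)e(\alpha p)$. It remains to bound
\begin{equation}\label{5.3}
\sum_{q\le Q}\frac1{\varphi(q)}\sum_{\substack{0<|j|\le qQ\\ (j,q)=1}}\frac{|P(\lambda j/q)|}{(1+|j|/q)^3}.
\end{equation}
Note that the weights attached to $|P|$ here have sum $O(Q)$. By Dirichlet's theorem, there are coprime integers $a$ and $b$ with $1\le b\le XQ^{-8}$ and $|b\lambda-a|\le Q^8/X$. One has $0<|a|\ll b$.

Suppose first that $b>Q^8$. Given $j$ and $q$, choose coprime integers $s$ and $r$ with $1\le r\le XQ^{-6}$ and $|r\lambda j/q-s|\le Q^6/X$. If $r\le Q^6$, then $0<|rj|\le Q^8$ and
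$$|arj-bsq|\le|rj|\,|b\lambda-a|+b|\lambda rj-sq|\le Q^{16}X^{-1}+Q^{-1}<1.$$
This forces $b\mid rj$, which is impossible. Hence $r>Q^6$, and Vinogradov's estimate \cite[Theorem 3.1]{Vau} gives
$$P(\lambda j/q)\ll L^4\bigl(Xr^{-1/2}+X^{4/5}+(Xr)^{1/2}\bigr)\ll XL^4Q^{-3}.$$
Thus (\ref{5.3}) is $O(X/Q)$.

Suppose next that $b\le Q^8$, and write $\lambda=a/b+\theta$. The fraction $aj/(bq)$ has reduced denominator $r=bq/((a,q)(j,b))$. With $\beta=\theta j/q$, one has $r(1+X|\beta|)\le2Q^{10}$. By (\ref{2.1}) and partial summation,
$$P(\lambda j/q)\ll\frac{XL}{r(1+X|\beta|)}+Q^{10}X^{9/10}L.$$
The second term is harmless, since $\eta<1/200$. For the first, we use the inequality
$$(1+|j|/q)(1+X|\beta|)\ge(1+X|\theta|)|j|/q.$$
Its contribution to (\ref{5.3}) is therefore
$$\ll\frac{XL}{b(1+X|\theta|)}\sum_{q\le Q}\frac{(a,q)}{\varphi(q)}\sum_{1\le j\le Q^2}\frac{(j,b)}j\ll\frac{XL^4\sigma_0(a)\sigma_0(b)}{b(1+X|\theta|)}.$$
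Here $\sigma_0(a)\sigma_0(b)\ll b^{1/2}$, and $b(1+X|\theta|)>L^{10}$ because $X$ is not resonant. The last expression is thus $O(X/L)$, and (\ref{5.2}) follows.
\end{proof}

In the resonant case the inequality behaves like a family of linear equations, and we work with just one of them.

\begin{lemma}\label{lemma5.2}
Suppose that (\ref{5.1}) holds, and that $N$ is an integer with $1\le N\le bX$, $(N,ab)=1$ and $2\mid abN$. Then there is a number $\fS\ge\frac12$ such that, for $1\le Y\le X$,
$$\sum_{p\le Y}\ \sum_{n:\,bn+ap=N}\rho^*(n)\log p=\frac{\fS}{\varphi(b)}\int_0^Yv\Bigl(\frac{N-at}b\Bigr)\d t+O(XQ^{-1/2}).$$
\end{lemma}

\begin{proof}
Choose integers $c_0$ and $n_0$ with $bn_0+ac_0=N$, and note that $(c_0,b)=1$. The solutions of the equation have the form $p=c_0+bi$ and $n=n_0-ai$. When $q$ is squarefree, let $A(q)$ be the mean of $c_q(n_0-ai)$ over those $i$ modulo $q$ for which $(c_0+bi,q)=1$. There are $\varphi(bq)/\varphi(b)$ such residues. By (\ref{2.1}) with modulus $bq$, whenever $q\le Q$ and $x\le X$, one has
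\begin{equation}\label{5.4}
\sum_{p\le x}\ \sum_{n:\,bn+ap=N}c_q(n)\log p=\frac{A(q)x}{\varphi(b)}+O(q^2X^{9/10}L).
\end{equation}

The function $A$ is multiplicative, by the Chinese remainder theorem. Let $\ell$ be a prime. If $\ell\mid b$, then $n_0-ai$ runs over all residues modulo $\ell$, and so $A(\ell)=0$. Otherwise $A(\ell)$ is the mean of $c_\ell(N-ac)$ over the reduced residues $c$. This is $-1$ when $\ell\mid aN$, and $1/(\ell-1)$ when $\ell\nmid aN$. Since $2\mid abN$, it follows that
$$\fS=\sum_{q=1}^\infty\frac{\mu(q)A(q)}{\varphi(q)}=\prod_{\ell\mid aN}\frac{\ell}{\ell-1}\prod_{\ell\nmid abN}\Bigl(1-\frac1{(\ell-1)^2}\Bigr)\ge\frac12.$$
The terms with $q>Q$ contribute at most $\sum_{q>Q}(q,aN)\varphi(q)^{-2}\ll X^\ep Q^{-1}$. We multiply (\ref{5.4}) by $\mu(q)/\varphi(q)$, sum over $q\le Q$, and introduce the weight $v$ by partial summation. The lemma follows.
\end{proof}

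\section{Real numbers without an approximation}\label{sect:6}
In order to prove Theorem \ref{theorem1.1}, we choose the coefficients $\gamma_l$ so that $\rho$ minorises the primes.

\begin{lemma}\label{lemma6.1}
There is a number $\nu$ with $0<\nu<\frac16$, and a choice of the $\gamma_l$ in (\ref{4.1}), such that $\rho(n)\le0$ for every composite $n\le X$, and $v(x)\gg L^{-1}$ for $X/10\le x\le X$.
\end{lemma}

\begin{proof}
We take
$$w(n)=1-\sum_{\substack{p\mid n\\ z\le p\le X^{1/2}}}1+\sum_{\substack{pp'\mid n,\ z\le p<p'\\ pp'\le(Xz)^{1/2}}}\frac{\log pp'}{\log X}.$$
Suppose that $n\le X$ is composite and $\psi(n)=1$. Then the number $j$ of distinct primes in $[z,X^{1/2}]$ dividing $n$ is positive. Only these primes occur in the last sum, each of them in at most $j-1$ pairs, and their product is at most $X$. The last sum is therefore at most $j-1$, and so $w(n)\le0$.

For $\nu$ close to $\frac16$, it follows from (\ref{4.2}) and Mertens' theorem that $v(x)\log z=C(\nu)+o(1)$ uniformly for $X/10\le x\le X$, where
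$$C(\nu)=\omega\Bigl(\frac1\nu\Bigr)-\int_\nu^{1/2}\omega\Bigl(\frac{1-s}\nu\Bigr)\frac{{\rm d}s}s+\iint_{\substack{\nu\le s<t\\ s+t\le(1+\nu)/2}}\omega\Bigl(\frac{1-s-t}\nu\Bigr)\frac{s+t}{st}\d s\d t.$$
When $\nu=\frac16$, all the arguments of $\omega$ are at least $\frac52$. Moreover, by symmetry,
$$\iint_{\substack{1/6\le s<t\\ s+t\le7/12}}\Bigl(\frac1s+\frac1t\Bigr)\d s\d t=\int_{1/6}^{5/12}\Bigl(\frac5{12}-s\Bigr)\frac{{\rm d}s}s=\frac5{12}\log\frac52-\frac14>0.131.$$
Since $\log3<1.099$, Lemma \ref{lemma8.1} below gives
$$C(\tfrac16)>0.555\times1.131-0.568\times1.099>0.003.$$
By continuity, one has $C(\nu)>0$ for some $\nu<\frac16$.
\end{proof}

Fix $\nu$ and $\rho$ as in this lemma, and take $B=25$. Let $\eta\le\nu/100$ be so small that $\nu+5\eta<\frac16$. We may suppose that $\lambda_1>0$. After dividing by $\lambda_1$, the inequality (\ref{1.1}) takes the form
\begin{equation}\label{6.1}
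|p_1+\lambda p_2-\xi|<\tau,
\end{equation}
with $\lambda$ irrational, and there is no loss in supposing that $\tau\le1$. Let $\vartheta\in[0,1)$. Call an integer $h$ \emph{exceptional} if $\xi=h+\vartheta$ lies in $[X/4,X/2]$ and (\ref{6.1}) has no solution in primes. We show that there are $O(X^{1/6})$ exceptional integers, uniformly in $\vartheta$. Theorem \ref{theorem1.1} then follows by integrating over $\vartheta$ and summing over dyadic values of $X$.

Suppose first that $X$ is not resonant. Fix a smooth function $W\ge0$, supported in $(-\tau,\tau)$ and not identically zero. Take $\cI=[1,X/(8|\lambda|)]$, and put
\begin{equation}\label{6.2}
u(m)=\sum_{p\in\cI}(\log p)W(\lambda p-m-\vartheta).
\end{equation}
Then $\|u\|_2\ll X^{1/2}L$. When $h$ is exceptional and $u(h-n)\ne0$, the integer $n$ lies in $[X/10,X]$ and is not prime. Hence $\sum\rho(n)u(h-n)\le0$. On the other hand, Lemmata \ref{lemma5.1} and \ref{lemma6.1} show that
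$$\sum_n\rho^*(n)u(h-n)\gg XL^{-1}.$$
Every exceptional $h$ thus satisfies (\ref{4.3}), and the required bound follows from Theorem \ref{theorem4.1}.

Suppose next that $X$ is resonant, and let $a$ and $b$ satisfy (\ref{5.1}). Since $\lambda$ is irrational and $|b\lambda-a|\le L^{10}/X$, the integer $b$ tends to infinity with $X$. Also $0<|a|\ll b$. An interval of length $b\tau/4$ contains
$$\frac{b\tau}4\cdot\frac{\varphi(|ab|)}{|ab|}+O(\sigma_0(ab))$$
integers coprime to $ab$, and this number is positive when $X$ is large. For each exceptional $h$ we may therefore choose an integer $N$ with
$$|N-b\xi|\le b\tau/4,\quad(N,ab)=1\quad\text{and}\quad2\mid abN.$$
Here, when $ab$ is odd, we apply the preceding remark to $N/2$. The integer $N_0=N-bh$ is $O(b)$, and so takes $O(L^{10})$ values as $h$ varies.

Fix one of these values, write $Y=XL^{-11}$, and put
$$u(m)=\sum_{\substack{p\le Y\\ ap=bm+N_0}}\log p.$$
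Again $\|u\|_2\ll X^{1/2}L$. Let $h$ be an exceptional integer associated with $N_0$. If $u(h-n)\ne0$, then $bn+ap=N$ for some $p\le Y$, and hence
$$|n+\lambda p-\xi|\le|N/b-\xi|+Y|\lambda-a/b|\le\tau/4+L^{-1}<\tau.$$
Thus $n$ is composite, and as before $\sum\rho(n)u(h-n)\le0$. Meanwhile, Lemmata \ref{lemma5.2} and \ref{lemma6.1} give
$$\sum_n\rho^*(n)u(h-n)\gg Y(bL)^{-1}\ge XL^{-22}.$$
So $h$ satisfies (\ref{4.3}). On applying Theorem \ref{theorem4.1} for each value of $N_0$, we find that there are $O(L^{10}X^{\nu+4\eta})$ exceptional integers in all. This is $O(X^{1/6})$, and the proof of Theorem \ref{theorem1.1} is complete.

\section{The asymptotic formula}\label{sect:7}
When $z$ exceeds $X^{1/3}$ the sieve loses almost nothing, and this leads to Theorem \ref{theorem1.3}. We again normalise the inequality to the form (\ref{6.1}), now with $\lambda>0$, and we consider $\xi\in[X/4,X/2]$. Since $\lambda$ is not a Liouville number, $X$ is not resonant. Fix $\nu$ with $\frac13<\nu<\frac12$. Define $\rho^\pm$ and $v^\pm$ through (\ref{4.1}) and (\ref{4.2}), with
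$$w^-(n)=1-\sum_{\substack{p\mid n\\ z\le p\le X^{1/2}}}1\quad\text{and}\quad w^+(n)=1-\sum_{\substack{p\mid n\\ z\le p\le X^{1/2}L^{-2}}}1.$$
Let $XL^{-3}<n\le X$. If $n$ is prime, then $\rho^\pm(n)=1$. If $n$ is composite and $\psi(n)=1$, then $n$ is a product of two primes. The smaller is at most $X^{1/2}$, and the larger exceeds $X^{1/2}L^{-2}$. Hence $\rho^-(n)\le0\le\rho^+(n)$ for all composite $n$ in this range. Also, uniformly for $XL^{-3}\le x\le X$, one has
$$Lv^\pm(x)=\frac1\nu\,\omega\Bigl(\frac1\nu\Bigr)-\int_\nu^{1/2}\frac{{\rm d}s}{s(1-s)}+o(1)=1+o(1).$$

Let $0<\kappa_0<1$. Choose smooth functions $W^\pm\ge0$ of compact support, lying respectively above and below the indicator function of $(-\tau,\tau)$, with integrals $2\tau(1\pm\kappa_0)$. Take $\cI=[1,X/\lambda]$, and put
$$R^\pm(\xi)=\sum_{p\in\cI}(\log p)\sum_n\rho^\pm(n)W^\pm(n+\lambda p-\xi).$$
Only $O(XL^{-3})$ of the relevant pairs $(n,p)$ have $\min\{n,p\}\le XL^{-3}$, and for the others $\log p\sim L$. Consequently,
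$$(1+o(1))R^-(\xi)+O(XL^{-2})\le L\,\cN(\xi)\le(1+o(1))R^+(\xi)+O(XL^{-2}).$$
We apply Theorem \ref{theorem4.1} with $B=3$ to the two sequences (\ref{6.2}) formed with $W^\pm$, and integrate over $\vartheta$. In view of Lemma \ref{lemma5.1}, it follows that
$$R^\pm(\xi)=(1\pm\kappa_0+o(1))\frac{2\tau\xi}{\lambda L}$$
for all $\xi\in[X/4,X/2]$ outside a set of measure $O(X^{\nu+4\eta})$. The numbers $\kappa_0$, $\eta$ and $\nu-\frac13$ may be taken arbitrarily small. Theorem \ref{theorem1.3} follows on undoing the normalisation and summing over dyadic values of $X$.

\section{Appendix: bounds for Buchstab's function}\label{sect:8}
Buchstab's function is the continuous function on $[1,\infty)$ with $\omega(u)=1/u$ for $1\le u\le2$, and $(u\omega(u))'=\omega(u-1)$ for $u>2$. Let $g(u)=1/u$ for $u\ge1$, and $g(u)=0$ otherwise. The classical expression for $\omega$ in terms of the convolution powers of $g$ is
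\begin{equation}\label{8.1}
\omega(u)=\sum_{j\ge1}g^{*j}(u)/j!.
\end{equation}
To verify it, note that for $j\ge2$, symmetry gives $ug^{*j}(u)=j\int_0^{u-1}g^{*(j-1)}(t)\d t$. The right hand side of (\ref{8.1}) therefore satisfies the defining equation. The following bounds are well known in sharper form, but a short proof spares the reader any computation.

\begin{lemma}\label{lemma8.1}
When $u\ge\frac52$, one has $0.555\le\omega(u)\le0.568$.
\end{lemma}

\begin{proof}
For $u\ge u_0\ge2$, one has
\begin{equation}\label{8.2}
u\omega(u)=u_0\omega(u_0)+\int_{u_0-1}^{u-1}\omega(t)\d t.
\end{equation}
Thus $\omega(u)$ is a weighted mean of earlier values, and any bound valid on $[u_0-1,u_0]$ persists for all larger $u$. On $[2,3]$ one has $\omega(u)=(1+\log(u-1))/u$. This function increases from $\frac12$ to a maximum $0.5671\ldots$ and then decreases, which proves the upper bound. Its values at $\frac52$ and $3$ both exceed $0.56$. Finally, when $3\le u\le\frac72$, the relation (\ref{8.2}) with $u_0=3$ gives
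$$\omega(u)\ge\frac{1+\log2+\frac12(u-3)}u=\frac12+\frac{\log2-\frac12}u>0.555.$$
The lower bound therefore holds on $[\frac52,\frac72]$, and hence for all $u\ge\frac52$.
\end{proof}

\end{document}
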